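\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SLZ}{\operatorname{SL}_3(\ZZ)}
\newcommand{\re}{\operatorname{Re}}

\title{A spectral gap for the cohomological Laplacian of $\SLZ$ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof by hand that $\Delta_1-\lambda I$ is a sum of hermitian squares for some $\lambda>0$, where $\Delta_1$ is the cohomological Laplacian of $\SLZ$ in degree $1$. Property $(T)$ is not assumed. On cocycles the proof gives the explicit gap $1/125$. It does not recover the bound $\lambda\geqslant 0.32$ that Kaluba, Mizerka and Nowak obtained by semidefinite programming.
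\end{abstract}

\section{Main results}

A finitely generated group $G$ has Kazhdan's property $(T)$ precisely when $H^1(G,\pi)=0$ for all unitary representations $\pi$. Ozawa \cite{Ozawa} showed that this can always be certified by a sum of squares in $\RR G$. Bader and Nowak \cite{BN} found certificates of the same kind in higher degrees, in terms of the cohomological Laplacians, which are matrices over $\RR G$.

For $G=\SLZ$, Kaluba, Mizerka and Nowak \cite[Theorem 1.1]{KMN} proved that $\Delta_1-\lambda I$ is a sum of squares for some $\lambda>0$, where $\Delta_1=d_0d_0^*+d_1^*d_1$. They also proved that $\lambda=0.32$ works for the Steinberg presentation. Their certificate was found numerically and verified in interval arithmetic. Our aim is an argument that can be checked entirely on paper, and it yields the following.

\begin{theorem}\label{theorem:main}
Let $d_0,d_1$ be the differentials of the Steinberg presentation of $G=\SLZ$. There is an integer $N\geqslant 1$ such that
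\[
d_0d_0^*+N\,d_1^*d_1-\tfrac1{125}I
\]
is a sum of squares in $\Mat_6(\RR G)$.

Consequently $\Delta_1-\lambda I$ is a sum of squares for $\lambda=1/(125N)$. For every unitary representation $\pi$, the operator $\pi(\Delta_1)$ is invertible and bounded below by $\lambda$. On $\ker\pi(d_1)$ it is bounded below by $1/125$.
\end{theorem}

\textbf{This falls short of the full theorem of \cite{KMN}.} It proves their sum of squares and spectral gap assertions, but not the estimate $\lambda\geqslant0.32$. The constant $1/125$ is smaller, and $N$ comes from the Hahn--Banach theorem and is not computed. The estimate $0.32$ implies the same spectral gap for the ordinary Laplacian $d_0^*d_0$, and even for this consequence we know only computer-assisted proofs.

The existence of some $\lambda>0$ has a second known proof. As Mizerka \cite{Mizerka} points out, it follows from property $(T)$ by combining \cite{BN} with the ultrapower argument of Bader and Sauer \cite{BS}. The proof below assumes none of these results. It uses the spectral theorem, the Hahn--Banach theorem, and the fact that a bounded cocycle is a coboundary.

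The ideas have well-known sources. Lemma~\ref{lemma:columns} is a cocycle version of the proof of relative property $(T)$ for $\operatorname{SL}_2(\ZZ)\ltimes\ZZ^2$ by cutting the dual torus into sectors, used by Burger \cite{Burger}, Shalom \cite{Shalom} and Kassabov \cite{Kassabov}. Passing from root subgroups to the whole group through angles in six Heisenberg subgroups is the method of Ershov and Jaikin-Zapirain \cite{EJ}; see Mimura \cite{Mimura} for a non-quantitative alternative. We shorten that step by applying the square--adjacent splitting of Kaluba, Kielak and Nowak \cite{KKN} to projections instead of Laplacians. The separation argument follows \cite{Ozawa,BN}, and the passage from positive functionals to cocycles is developed in general by L\'opez Neumann and Nowak \cite{LN}.

Section~\ref{section:fox} fixes the complex and the presentation. In Section~\ref{section:cone} we reduce the theorem to an inequality for cocycles. Section~\ref{section:estimate} proves that inequality and ends with Corollary~\ref{corollary:gap}, which gives Theorem~\ref{theorem:main}.

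\section{Fox calculus and 1-cocycles}\label{section:fox}

Let $G=\langle S\mid R\rangle$ be a finite presentation with $|S|=n$. The first two differentials of the presentation complex are the matrices
\[
d_0=\big[1-s\big]_{s\in S},\qquad
d_1=\left[\frac{\partial r}{\partial s}\right]_{r\in R,\ s\in S}
\]
over $\RR G$, where $d_0$ is a column and $d_1$ consists of Fox derivatives \cite{Lyndon}. Given a unitary representation $\pi$ on $\HH$, we drop $\pi$ from the notation and regard $d_0$ and $d_1$ as operators on $\HH$ and $\HH^n$.

A vector $c=(c(s))_{s\in S}\in\HH^n$ extends uniquely to a map on the free group satisfying
\[
c(gh)=c(g)+g\,c(h).
\]
Its value on a relator $r$ is $\sum_s\frac{\partial r}{\partial s}c(s)$. Hence $d_1c=0$ exactly when $c$ descends to a cocycle on $G$. This is all we need to know about $d_1$. We write $\|c\|^2=\sum_{s\in S}\|c(s)\|^2$. The cocycle rule gives
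\begin{equation}\label{eqn:conjugation}
c(ghg^{-1})=g\,c(h)+(1-ghg^{-1})\,c(g).
\end{equation}
We will also use the standard fact that a cocycle which is bounded on a subgroup has the form $c(g)=(1-g)p$ on that subgroup, for some $p\in\HH$ \cite[Proposition 2.2.9]{BHV}.

\subsection{Steinberg presentation of $\SLZ$}

For $G=\SLZ$, let $S$ consist of the six elementary matrices $E_{ij}$. With $[g,h]=ghg^{-1}h^{-1}$ and $\{i,j,k\}=\{1,2,3\}$, the relators are
\[
[E_{ij},E_{ik}],\qquad [E_{ik},E_{jk}],\qquad [E_{ij},E_{jk}]E_{ik}^{-1},\qquad
(E_{12}E_{21}^{-1}E_{12})^4,
\]
see \cite[\S10]{Milnor}. The list printed in \cite{KMN} displays only the first family of commutators; like \cite{Mizerka}, we use both. It does not matter how often a relator is listed, since our proof applies to every finite presentation of $\SLZ$ on the generators $S$.

\section{The cone of sums of squares}\label{section:cone}

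Let $\Sigma^2\subset\Mat_n(\RR G)$ be the cone of finite sums of matrices $M^*M$. If $\xi$ is a row of length $n$ over $\RR G$, then $\xi^*\xi\in\Sigma^2$, as one sees by padding $\xi$ with zero rows. Summing over rows, $Y^*Y\in\Sigma^2$ for every matrix $Y$ with $n$ columns. We write $e_s$, $s\in S$, for the standard basis rows.

\begin{proposition}\label{proposition:duality}
Let $0<\mu<\gamma$. Suppose that $\|d_0^*c\|^2\geqslant\gamma\|c\|^2$ for every cocycle $c$ of every unitary representation of $G$. Then
\[
d_0d_0^*+N\,d_1^*d_1-\mu I\in\Sigma^2
\]
for some integer $N\geqslant1$.
\end{proposition}

\begin{proof}
We first recall why $I$ is an order unit. Every hermitian matrix is a non-negative combination of matrices $\xi^*\eta+\eta^*\xi$ with $\xi=e_s$ and $\eta=\pm g e_t$. Here $\xi^*\xi$ and $\eta^*\eta$ are diagonal matrix units, so
\[
2I+\xi^*\eta+\eta^*\xi=(\xi+\eta)^*(\xi+\eta)+(I-\xi^*\xi)+(I-\eta^*\eta)\in\Sigma^2.
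\]
Thus every hermitian matrix lies in $\Sigma^2$ after a large multiple of $I$ is added.

Let $\mathcal C$ be the convex cone of hermitian matrices $X$ such that $X+Nd_1^*d_1\in\Sigma^2$ for some integer $N\geqslant1$. It contains $\Sigma^2$, so $I$ is an algebraic interior point of it. Suppose that $d_0d_0^*-\mu I\notin\mathcal C$. By the Hahn--Banach theorem there is a non-zero linear functional $f$ on hermitian matrices with
\[
f\geqslant0\ \text{ on }\mathcal C,\qquad f(d_0d_0^*)\leqslant\mu f(I).
\]
We have $f(I)>0$ because $I$ is an order unit, and $f(d_1^*d_1)=0$ because $\pm d_1^*d_1\in\mathcal C$.

The quadratic form $\xi\mapsto f(\xi^*\xi)$ on rows is positive semi-definite and invariant under left multiplication by $G$. Dividing by its kernel, completing and complexifying, we obtain a unitary representation of $G$. Let $c(s)$ be the class of $e_s$. The class of a row $\xi$ is then $\sum_s\xi_sc(s)$, so $f(Y^*Y)=\|Yc\|^2$ for every $Y$ with $n$ columns. Taking $Y=I$, $d_1$ and $d_0^*$ shows that $c$ is a non-zero cocycle with $\|d_0^*c\|^2\leqslant\mu\|c\|^2$. This contradicts the hypothesis.
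\end{proof}

\section{The estimate for cocycles}\label{section:estimate}

From now on $G=\SLZ$ and $c$ is a cocycle of a unitary representation on $\HH$. For $s\in S$, let $q_s$ be the orthogonal projection onto the orthogonal complement of the $s$-invariant vectors. We first write each $c(s)$ as $(1-s)v_s$, and then show that the six vectors $v_s$ are projections of a single vector.

\subsection{Column subgroups}

Fix $\{i,j,k\}=\{1,2,3\}$ and put $s=E_{ik}$, $t=E_{jk}$, $u=E_{ij}$, $l=E_{ji}$. The subgroup $V=\langle s,t\rangle\cong\ZZ^2$ is normalized by $u$ and $l$:
\[
usu^{-1}=s,\qquad utu^{-1}=st,\qquad ltl^{-1}=t,\qquad lsl^{-1}=st.
\]

\begin{lemma}\label{lemma:columns}
There is $w\in\HH$ such that $c(h)=(1-h)w$ for all $h\in V$ and
\[
\|w\|^2\leqslant 6\big(\|c(u)\|^2+\|c(l)\|^2\big)+2\big(\|c(s)\|^2+\|c(t)\|^2\big).
\]
\end{lemma}

\begin{proof}
Let $P$ be the spectral measure of $V$ on the torus $(-\pi,\pi]^2$, with $s$ and $t$ acting at $(\varphi,\psi)$ by $e^{\mathrm i\varphi}$ and $e^{\mathrm i\psi}$. For $g\in\langle u,l\rangle$ we have $gP(\Omega)g^{-1}=P(g\Omega)$, where
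\[
u(\varphi,\psi)=(\varphi,\psi-\varphi),\qquad l(\varphi,\psi)=(\varphi-\psi,\psi).
\]

\emph{The origin.} The map $c_0=P(\{0\})c$ is additive on $V$. By \eqref{eqn:conjugation} with $g=u$,
\[
(u-1)c_0(s)=0,\qquad (u-1)c_0(t)=c_0(s).
\]
The kernel and the range of $u-1$ are orthogonal, so $c_0(s)=0$. Using $l$ we get $c_0(t)=0$ in the same way. Hence $c_0$ vanishes on $V$.

\emph{Away from the origin.} Put $A=(1-s)^*(1-s)+(1-t)^*(1-t)$. If a Borel set $\Omega$ is bounded away from $0$, then $A$ is invertible on $P(\Omega)\HH$, and we set
\[
w_\Omega=A^{-1}P(\Omega)\big((1-s)^*c(s)+(1-t)^*c(t)\big),\qquad m(\Omega)=\|w_\Omega\|^2.
\]
The function $m$ is additive on disjoint sets. Since $V$ is abelian, $(1-h)c(h')=(1-h')c(h)$ for $h,h'\in V$. It follows that $w_\Omega$ is the unique vector in $P(\Omega)\HH$ satisfying
\[
(1-h)w_\Omega=P(\Omega)c(h)\qquad\text{for all }h\in V.
\]
Apply $P(g\Omega)$ to \eqref{eqn:conjugation}, with $g\in\langle u,l\rangle$ and $h\in V$. By uniqueness,
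\[
w_{g\Omega}=g\,w_\Omega+P(g\Omega)c(g).
\]
As $(a+b)^2\leqslant\frac32a^2+3b^2$, this gives
\begin{equation}\label{eqn:transport}
m(\Omega)\leqslant\tfrac32\,m(g\Omega)+3\|P(g\Omega)c(g)\|^2.
\end{equation}

\emph{The bound.} Write $\rho=\max(|\varphi|,|\psi|)$. For $0<\varepsilon<\pi/2$ let
\[
L=\{\varepsilon\leqslant\rho<\pi/2\},\qquad K=\{\rho\geqslant\pi/2\}.
\]
Split $L$ into the set $L_+$ of points of slope $\psi/\varphi\in[0,\infty)$ and the set $L_-$ of points of slope in $[-\infty,0)$. Points with $\varphi=0$ are given slope $-\infty$. The following four sets lie in the open square $(-\pi,\pi)^2$ and have the indicated slopes:
\[
\begin{array}{c|cccc}
\text{set}&uL_-&lL_-&l^{-1}L_+&u^{-1}L_+\\ \hline
\text{slopes in}&[-\infty,-1)&[-1,0)&[0,1)&[1,\infty)
\end{array}
\]
They are therefore pairwise disjoint. None of these four moves decreases $\rho$, so all four sets lie in $L\cup K$.

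Since $c(u^{-1})=-u^{-1}c(u)$ and $L_+$ is disjoint from $uL_-$,
\begin{multline*}
\|P(u^{-1}L_+)c(u^{-1})\|^2+\|P(uL_-)c(u)\|^2\\
=\|P(L_+)c(u)\|^2+\|P(uL_-)c(u)\|^2\leqslant\|c(u)\|^2.
\end{multline*}
The same holds for $l$. Adding the four instances of \eqref{eqn:transport} we obtain
\[
2m(L)\leqslant\tfrac32\big(m(L)+m(K)\big)+3\big(\|c(u)\|^2+\|c(l)\|^2\big),
\]
that is,
\[
m(L\cup K)\leqslant4m(K)+6\big(\|c(u)\|^2+\|c(l)\|^2\big).
\]
On $K$ we have $A=4-2\cos\varphi-2\cos\psi\geqslant2$, so
\[
2m(K)\leqslant\langle Aw_K,w_K\rangle\leqslant\|c(s)\|^2+\|c(t)\|^2.
\]
Thus $w_{L\cup K}$ satisfies the required bound for every $\varepsilon$. As $\varepsilon$ decreases to $0$, these vectors have orthogonal increments, so they converge to some $w$. For $h\in V$ we get $(1-h)w=c(h)-c_0(h)=c(h)$.
\end{proof}

\begin{corollary}\label{corollary:roots}
For each $s\in S$ there is a unique $v_s\in q_s\HH$ with $c(s)=(1-s)v_s$, and
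\[
\sum_{s\in S}\|v_s\|^2\leqslant16\|c\|^2.
\]
\end{corollary}

\begin{proof}
Let $w_k$ be the vector given by Lemma~\ref{lemma:columns} for the $k$-th column, and put $v_s=q_sw_k$ for $s=E_{ik}$. Uniqueness holds because $1-s$ is injective on $q_s\HH$. As $k$ runs over $1,2,3$, each generator occurs once in the role of $s$ or $t$, and once in the role of $u$ or $l$. Hence $\sum_s\|v_s\|^2\leqslant2\sum_k\|w_k\|^2\leqslant16\|c\|^2$.
\end{proof}

\subsection{Heisenberg subgroups}

Now put $x=E_{ij}$, $y=E_{jk}$ and $z=E_{ik}$. Then $xy=zyx$, and $z$ commutes with $x$ and $y$. Let $\kappa=1-1/\sqrt2$.

\begin{lemma}\label{lemma:heisenberg}
We have $\re\big(2\langle v_x,v_y\rangle+\langle v_x+v_y,v_z\rangle\big)\geqslant\kappa^2\|v_z\|^2$.
\end{lemma}

\begin{proof}
We first show that $q_x+q_y\geqslant\kappa$ on the subspace $q_z\HH$, which is invariant under $x$ and $y$. Let $\zeta,\eta\in q_z\HH$ be unit vectors with $x\zeta=\zeta$ and $y\eta=\eta$. Applying $1-q_x$ to the equality $xy\zeta=zy\zeta$ shows that $(1-q_x)y\zeta$ is $z$-invariant. This vector lies in $q_z\HH$, so it is zero. Hence $y\zeta\perp\zeta$.

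Since $\langle y\zeta,\eta\rangle=\langle\zeta,\eta\rangle$, Bessel's inequality gives $|\langle\zeta,\eta\rangle|\leqslant1/\sqrt2$. So on $q_z\HH$ the product of the projections $1-q_x$ and $1-q_y$ has norm at most $1/\sqrt2$. Their sum then has norm at most $1+1/\sqrt2$, which is the claim.

By Corollary~\ref{corollary:roots}, $c$ is bounded on each of $\langle x\rangle$, $\langle y\rangle$ and $\langle z\rangle$. Every element of $\langle x,y\rangle$ is a product of one element from each of these subgroups, so $c$ is bounded on $\langle x,y\rangle$. It therefore has the form $c(g)=(1-g)p$ there, and uniqueness gives
\[
v_x=q_xp,\qquad v_y=q_yp,\qquad v_z=q_zp.
\]
Write $p=p_0+v_z$, where $p_0$ is $z$-invariant. The projections $q_x$ and $q_y$ commute with $q_z$, so the left-hand side of the lemma equals
\[
2\re\langle q_xp_0,q_yp_0\rangle+\|(q_x+q_y)v_z\|^2.
\]
On $z$-invariant vectors $x$ and $y$ commute, hence so do $q_x$ and $q_y$, and the first term is non-negative. The second term is at least $\kappa^2\|v_z\|^2$.
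\end{proof}

\begin{lemma}\label{lemma:hexagon}
We have $\big\|\sum_{s\in S}v_s\big\|^2\geqslant\frac32\kappa^2\sum_{s\in S}\|v_s\|^2$.
\end{lemma}

\begin{proof}
Abbreviate $v_{E_{ij}}$ to $v_{ij}$, and let $T_k=v_{ij}+v_{ji}$ for $\{i,j,k\}=\{1,2,3\}$. From $\sum_{a<b}\|T_a-T_b\|^2\geqslant0$ we get
\[
\|T_1+T_2+T_3\|^2\geqslant3\sum_{a<b}\re\langle T_a,T_b\rangle.
\]
The last sum has twelve terms. Six come from the pairs $\{E_{ij},E_{jk}\}$, each of which belongs to one ordered triple $(i,j,k)$. The other six come from pairs in a common row or column, each of which belongs to two ordered triples. Therefore
\[
\Big\|\sum_{s\in S}v_s\Big\|^2\geqslant\frac32\sum_{(i,j,k)}\re\big(2\langle v_{ij},v_{jk}\rangle+\langle v_{ij}+v_{jk},v_{ik}\rangle\big).
\]
Now apply Lemma~\ref{lemma:heisenberg}. Each generator occurs exactly once as $E_{ik}$.
\end{proof}

\subsection{The spectral gap}

Put $\gamma=\frac{3}{32}\kappa^2=(9-6\sqrt2)/64$. Since $6\sqrt2<8.488$, we have $\gamma>1/125$.

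\begin{proposition}\label{proposition:cocycles}
Every cocycle $c$ equals $d_0p$ for some $p\in\HH$ with $\|p\|^2\leqslant\|c\|^2/\gamma$. In particular, $\|d_0^*c\|^2\geqslant\gamma\|c\|^2$.
\end{proposition}

\begin{proof}
Let $Z\subset\HH^6$ be the closure of the linear space of tuples $(v_s)_{s\in S}$ that come from cocycles. The coboundary $d_0p$ has the tuple $Dp=(q_sp)_{s\in S}$. This defines a bounded operator $D\colon\HH\to Z$, whose adjoint is $D^*(v_s)=\sum_sv_s$. By Lemma~\ref{lemma:hexagon}, $DD^*\geqslant\frac32\kappa^2=16\gamma$ on $Z$.

Let $v$ be the tuple of $c$, and put $p=D^*(DD^*)^{-1}v$. Then $Dp=v$, so $c=d_0p$. By Corollary~\ref{corollary:roots},
\[
\|p\|^2=\langle(DD^*)^{-1}v,v\rangle\leqslant\frac{\|v\|^2}{16\gamma}\leqslant\frac{\|c\|^2}{\gamma}.
\]
Finally, $\|c\|^2=\langle d_0^*c,p\rangle\leqslant\|d_0^*c\|\,\|c\|/\sqrt\gamma$.
\end{proof}

\begin{remark}\normalfont
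For a finite presentation of $\SLZ$ on other generators, write the $E_{ij}$ as words in those generators. Proposition~\ref{proposition:cocycles} then holds with some other $\gamma>0$, so the corresponding Laplacian also has a positive gap.
\end{remark}

\begin{corollary}\label{corollary:gap}
There is an integer $N\geqslant1$ such that both $d_0d_0^*+Nd_1^*d_1-\frac1{125}I$ and $\Delta_1-\frac1{125N}I$ are sums of squares.
\end{corollary}

\begin{proof}
The first matrix is a sum of squares by Propositions~\ref{proposition:duality} and~\ref{proposition:cocycles}. For the second,
\[
\Delta_1-\tfrac1{125N}I=\tfrac1N\Big(d_0d_0^*+Nd_1^*d_1-\tfrac1{125}I\Big)+\Big(1-\tfrac1N\Big)d_0d_0^*.\qedhere
\]
\end{proof}

A sum of squares is a positive operator in every unitary representation, so $\pi(\Delta_1)\geqslant1/(125N)$. For $c\in\ker\pi(d_1)$ we have $\langle\Delta_1c,c\rangle=\|d_0^*c\|^2\geqslant\|c\|^2/125$. This proves Theorem~\ref{theorem:main}.

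\end{document}
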